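\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Vc}{\mathscr{V}}
\newcommand{\Bc}{\mathscr{B}}
\newcommand{\one}{\boldsymbol{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{Cap}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Optimal H\"older exponent on real submanifolds]{The optimal H\"older exponent for Monge-Amp\`ere equations with measures on real submanifolds}
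\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and let $\mu$ be a probability measure with compactly supported $L^p$ density on a generic real submanifold $K$, where $1<p<\infty$ and $1/p+1/q=1$. We show that the solution of $(dd^c\varphi+\omega)^n=\mu$ is H\"older continuous with every exponent less than $1/(nq)$ when $K$ is $\Cc^1$, and with exponent $1/(nq)$ when $K$ is smooth. This value is optimal on every $X$ and in every positive codimension. For $L^p$ densities on $X$ itself and $n\ge2$, the same method gives the endpoint exponent $2/(nq)$.
\end{abstract}

\maketitle

\noindent{\bf Keywords:} Monge-Amp\`ere equation, generic CR submanifold, H\"older exponent, super-potential.

\tableofcontents

\section{Introduction}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of dimension $n$ with $\int_X\omega^n=1$. A quasi-p.s.h. function $u$ is \emph{$\omega$-p.s.h.} if $\omega_u:=\omega+dd^cu\ge0$. Given a probability measure $\mu$, we study the bounded $\omega$-p.s.h. solution of
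\begin{equation}\label{MA}
(dd^c\varphi+\omega)^n=\mu .
\end{equation}
A real $\Cc^1$ submanifold $K$, injectively immersed in $X$, is called \emph{generic} if $T_aK+JT_aK=T_aX$ for all $a\in K$, where $J$ is the complex structure. Its real codimension $d$ is then at most $n$. We write $vol_K$ for the volume measure induced by $\omega$. We fix $1<p<\infty$ and put $q:=p/(p-1)$. Our main result determines the H\"older exponent of $\varphi$ when $\mu$ is carried by $K$.

\begin{theorem}\label{main}
Let $K$ be a generic immersed $\Cc^1$ submanifold of codimension $d\ge1$. Let $\mu=f\,vol_K$ be a probability measure, where $f\in L^p(K)$ has compact support in $K$. Then \eqref{MA} has a continuous $\omega$-p.s.h. solution $\varphi$ with the following properties.

$(i)$ It is H\"older continuous with every exponent $\alpha<\frac1{nq}=\frac{p-1}{np}$.

$(ii)$ If $K$ is $\Cc^{1,\gamma}$ for some $\gamma\in(0,1)$, its modulus of continuity is $O\big(r^{1/(nq)}|\log r|^{1/p}\big)$.

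$(iii)$ If $K$ is $\Cc^k$ for an integer $k>2(n-1)q$, or if $d=1$, it is H\"older continuous with exponent $\frac1{nq}$.
\end{theorem}

The exponent does not depend on $d$, and it cannot be increased.

\begin{theorem}\label{sharp}
For every $(X,\omega)$, every $1\le d\le n$ and every $p\in(1,\infty)$, there are a real analytic generic submanifold $K$ of codimension $d$ and a measure $\mu$ as in Theorem \ref{main} for which $\varphi$ is not H\"older continuous with any exponent greater than $\frac1{nq}$.
\end{theorem}

Equation \eqref{MA} was solved by Yau \cite{Yau} for smooth volume forms. Ko{\l}odziej \cite{K98,K08} solved it for $\mu=f\omega^n$ with $f\in L^p$ and proved that $\varphi$ is H\"older continuous. Demailly, Dinew, Guedj, Hiep, Ko{\l}odziej and Zeriahi \cite{DD} obtained all exponents below $2/(nq+1)$, while examples going back to Pli\'s \cite{Plis,GKZ} exclude exponents above $2/(nq)$. Very recently, Hu and Zhou \cite{HZ} reached every exponent below $2/(nq)$ for $n\ge2$, using the twisted K\"ahler-Ricci flow. They report that McCleerey announced the same estimate, by a two-point maximum principle, and they state the endpoint case as open.

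For singular measures, Hiep \cite{Hiep} proved H\"older continuity when $\mu$ has $L^p$ density on a $\Cc^1$ real hypersurface, and more generally under a growth condition on the mass of balls. Dinh and Nguy\^en \cite{DN} characterized the measures with H\"older continuous solutions by means of super-potentials. The work closest to ours is that of Vu \cite{Vu}. For generic $\Cc^3$ submanifolds he obtained all exponents
$$\alpha<\frac{2}{3d(n+1)q}\cdot$$
Related later results can be found in \cite{Vu2,KN,DKN}, but we know of no improvement of this bound. Theorem \ref{main} multiplies it by $3d(n+1)/(2n)$ and asks less of $K$. We do not know whether the endpoint exponent holds when $d\ge2$ and $K$ is less regular than in $(iii)$.

Our method also applies under Hiep's growth condition, and it settles the endpoint case left open in \cite{HZ}.

\begin{theorem}\label{frost}
Let $\sigma$ be a positive measure on $X$ such that every ball of radius $r$ has mass $O(r^{2n-2+\beta})$, where $0<\beta\le2$ and $\beta<nq$. If $\mu=f\sigma$ is a probability measure with $f\in L^p(\sigma)$, then $\varphi$ is H\"older continuous with exponent $\beta/(nq)$. In particular, if $n\ge2$ and $\mu=f\omega^n$ with $f\in L^p$, then $\varphi\in\Cc^{2/(nq)}(X)$.
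\end{theorem}

The \emph{super-potential} of a measure $\sigma$ is the functional $u\mapsto\int u\,d\sigma$ on the set of $\omega$-p.s.h. functions with $\int u\,\omega^n=0$, endowed with the $L^1(X)$ distance. Vu deduced his theorem from the H\"older continuity of the super-potential of $vol_K$, restricted to a compact set, with exponents below $1/(3d)$. We find the best exponent here as well.

\begin{theorem}\label{super}
Let $K$ be a generic immersed $\Cc^1$ submanifold of codimension $d\ge1$ and $\tilde K\subset K$ a compact set. The super-potential of $\one_{\tilde K}vol_K$ is H\"older continuous with every exponent less than $1/(d+1)$, and with exponent $1/(d+1)$ if $K$ is $\Cc^{1,\gamma}$ for some $\gamma\in(0,1)$. If $K$ is $\Cc^2$ and $vol_K(\tilde K)>0$, no larger exponent is possible.
\end{theorem}

Inserted into the argument of \cite{DN,Vu}, this would only give the bound $2/((d+1)(n+1)q)$ for $\varphi$. So Theorem \ref{main} needs a different proof, which we now describe.

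As in \cite{DD}, we compare $\varphi$ with an $\omega$-p.s.h. regularization $\psi$ at scale $\delta$. The usual approach estimates the size of $E_t=\{\psi-\varphi>t\}$ by the total mass of $\omega_\varphi$. We use only the mass of $\omega_\varphi$ on a slightly larger level set, and this mass is controlled by the equation: the comparison principle gives
$$l^{n-1}\int_{E_{t+l}}\omega_\varphi\wedge\omega_v^{n-1}\lesssim\mu(E_t)$$
for every $\omega$-p.s.h. function $v$ with $-1\le v\le0$. We choose a barrier $v$ whose complex Hessian has size $1/\delta$ within distance $\delta$ of $K$. Barriers of this type appear in \cite[Pro. 4.5]{Vu}, where they are related to a technique of Sibony. This leads to $(i)$ and $(ii)$.

To remove the logarithm, we let $v$ depend on the level set. If $vol_K(E_t)$ is much smaller than $\delta$, then $E_t\cap K$ has small projections on hyperplanes. Solving Monge-Amp\`ere equations in dimension $n-1$ on these projections produces a better barrier, and the resulting iteration is superlinear. Auxiliary Monge-Amp\`ere equations are a familiar tool in a priori estimates, see for instance \cite{GPT}.

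Section \ref{sec2} introduces a barrier condition on measures and proves some basic inequalities. Section \ref{sec3} derives H\"older estimates from that condition. In Section \ref{sec4} we construct the barriers and prove the positive results. Section \ref{sec5} contains the examples. The symbol $\lesssim$ denotes an inequality up to a constant depending only on the fixed data. We write $B(x,r)$ for geodesic balls in $X$, $\B(z,r)$ for Euclidean balls, and $\B_r:=\B(0,r)$.

\section{Mean value and comparison inequalities}\label{sec2}

Let $\Vc$ be the set of smooth $\omega$-p.s.h. functions $v$ with $-1\le v\le0$. An $(n-1,n-1)$-form is called \emph{admissible} if it is a finite convex combination of forms $\omega_v^{n-1}$ with $v\in\Vc$.

\begin{definition}\rm
Let $0<\beta\le2$ and $0\le\kappa<1$. A finite positive measure $\sigma$ has \emph{property $\Bc(\beta,\kappa)$} with constant $A$ if, for every Borel set $E$ and every $\delta\in(0,1]$, there is an admissible form $\Theta$ such that at each $x\in X$
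\begin{equation}\label{B}
\sigma\big(E\cap B(x,\delta)\big)\,\omega^{n-1}\le A\,\delta^{2n-2+\beta}\min\big\{1,\delta^{-\beta}\sigma(E)\big\}^{\kappa}\,\Theta .
\end{equation}
\end{definition}

This property implies $\Bc(\beta,0)$, it is stable under finite sums, and it only needs to be checked for small $\delta$. Wedging \eqref{B} with $\omega$ and integrating gives $\sigma(X)\lesssim A$. In this section and the next, constants depend on $\sigma$ only through $\beta,\kappa,A$.

\begin{lemma}\label{mean}
There is $r_0\in(0,1)$ with the following property. Let $u_1\ge u_2$ be bounded $\omega$-p.s.h. functions such that $w:=u_1-u_2$ vanishes outside a closed set $F$. Put
$$\nu:=\one_F\,\omega_{u_2}\wedge\omega^{n-1},\qquad I_r(x):=\int_0^r\nu(B(x,\tau))\,\tau^{1-2n}d\tau .$$
Then for $r\le r_0$ and $x\in X$,
\begin{equation}\label{jensen}
w(x)\lesssim r^{-2n}\int_{B(x,r)}w\,\omega^n+I_r(x).
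\end{equation}
If $\sigma$ has property $\Bc(\beta,\kappa)$, then for every Borel set $E$,
\begin{equation}\label{green}
\int_EI_r\,d\sigma\lesssim r^{\beta(1-\kappa)}\sigma(E)^\kappa\sup_{v\in\Vc}\int_F\omega_{u_2}\wedge\omega_v^{n-1}.
\end{equation}
\end{lemma}

\begin{proof}
We have $dd^cw\ge-\omega_{u_2}$ on $X$ and $dd^cw=0$ on the open set $X\setminus F$. In each chart of a finite atlas, $w$ is therefore a difference of bounded subharmonic functions whose Euclidean Laplacian satisfies $\Delta w\ge-C\nu$. Jensen's formula for the mean of $w$ on a Euclidean ball of radius $r/C$ gives \eqref{jensen}. By Fubini's theorem and \eqref{B},
$$\int_E\nu(B(x,\tau))\,d\sigma(x)=\int_X\sigma(E\cap B(y,\tau))\,d\nu(y)\le A\,\tau^{2n-2+\beta(1-\kappa)}\sigma(E)^\kappa\int_F\omega_{u_2}\wedge\Theta_\tau$$
with $\Theta_\tau$ admissible. Integrating against $\tau^{1-2n}d\tau$ gives \eqref{green}.
\end{proof}

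\begin{proposition}\label{trace}
Assume that $\sigma$ has property $\Bc(\beta,0)$ and that $\sigma(B(x,r))\lesssim r^{2n-e}$ for some $e>0$. Then all $\omega$-p.s.h. functions $u_1,u_2$ belong to $L^1(\sigma)$ and
$$\|u_1-u_2\|_{L^1(\sigma)}\lesssim\max\big\{\|u_1-u_2\|_{L^1(X)},\ \|u_1-u_2\|_{L^1(X)}^{\beta/(\beta+e)}\big\}.$$
\end{proposition}

\begin{proof}
Suppose first that the $u_j$ are bounded. Comparing both with $\max\{u_1,u_2\}$, we may assume $u_1\ge u_2$. Apply Lemma \ref{mean} with $E=F=X$. Since $\int_X\omega_{u_2}\wedge\omega_v^{n-1}=1$, we get
$$\|u_1-u_2\|_{L^1(\sigma)}\lesssim r^{-e}\|u_1-u_2\|_{L^1(X)}+r^\beta\qquad(r\le r_0).$$
Now optimize in $r$. In general, apply this to $\max\{u_j,-M\}$ and let $M\to\infty$. The case $u_1=0$ gives integrability, and the inequality follows by dominated convergence.
\end{proof}

Let $\capa(E)$ be the supremum of $\int_E\omega_v^n$ over all $\omega$-p.s.h. functions $v$ with $-1\le v\le0$. The next argument is taken from \cite{DN}. We repeat it because we need uniform constants.

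\begin{corollary}\label{cap}
If $\sigma$ has property $\Bc(\beta,0)$, there is $c>0$ such that $\sigma(E)\lesssim\exp(-c\capa(E)^{-1/n})$ for all Borel sets $E$.
\end{corollary}

\begin{proof}
Let $u$ be $\omega$-p.s.h. with $\sup_Xu=0$. The uniform Skoda estimate \cite{Ze} gives $\|\max\{u,-M\}-u\|_{L^1(X)}\lesssim e^{-c_1M}$. Proposition \ref{trace}, with $e=2n$, then gives $\sigma\{u\le-M-1\}\lesssim e^{-c_2M}$. In particular $\sigma$ does not charge pluripolar sets. If $E$ is compact with $\capa(E)>0$, then by \cite[Pro. 7.1]{GZ} there is such a $u$ with $u\le C-c_3\capa(E)^{-1/n}$ on $E$. Inner regularity gives the general case.
\end{proof}

We also need a variant of Ko{\l}odziej's capacity inequality.

\begin{lemma}\label{comp}
Let $\varphi,\psi$ be $\omega$-p.s.h. functions with values in $[0,M]$, and let $v$ be $\omega$-p.s.h. with $-1\le v\le0$. For $t\ge0$, $l>0$ and $j\in\{0,1\}$,
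$$l^{n-j}\int_{\{\psi-\varphi\ge t+l\}}\omega_\varphi^j\wedge\omega_v^{n-j}\le(4M+4)^{n-j}\int_{\{\psi-\varphi>t\}}\omega_\varphi^n .$$
In particular, if the right-hand side vanishes, then $\psi\le\varphi+t$ on $X$.
\end{lemma}

\begin{proof}
We may assume $l\le M$. Put $\epsilon:=l/(4M+4)$ and $u:=(1-\epsilon)\psi+\epsilon v-t-l/4$. Then $\omega_u\ge\epsilon\omega_v$ and $\psi-t-l/2\le u\le\psi-t-l/4$. The probability measure $\omega_\varphi^j\wedge\omega_{\max\{u,\varphi\}}^{n-j}$ equals $\omega_\varphi^j\wedge\omega_u^{n-j}$ on $\{\varphi<u\}$ and $\omega_\varphi^n$ on $\{\varphi>u\}$. Hence
$$\int_{\{\varphi<u\}}\omega_\varphi^j\wedge\omega_u^{n-j}\le\int_{\{\varphi\le u\}}\omega_\varphi^n,$$
which gives the inequality. For the last assertion take $j=0$ and $v=0$. We get $\psi\le\varphi+t$ almost everywhere, hence everywhere.
\end{proof}

\section{H\"older continuity under the barrier condition}\label{sec3}

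This section is devoted to the following criterion.

\begin{theorem}\label{crit}
Let $\sigma$ have property $\Bc(\beta,\kappa)$ with constant $A$, and assume that $\alpha:=\beta/(nq)<1$. Let $\mu=f\sigma$ be a probability measure with $f\in L^p(\sigma)$. Put
$$\vartheta(r):=r^\alpha\ \text{ if }\kappa>1/p,\qquad\vartheta(r):=r^\alpha|\log r|^{1/p}\ \text{ otherwise}.$$
Then \eqref{MA} has a continuous solution with $|\varphi(x)-\varphi(y)|\le C\vartheta(r)$ whenever $\dist(x,y)\le r\le1/2$. The constant $C$ depends only on $X,\omega,p,\beta,\kappa,A$ and an upper bound for $\|f\|_{L^p(\sigma)}$.
\end{theorem}

By H\"older's inequality and Corollary \ref{cap}, $\mu(E)\lesssim\sigma(E)^{1/q}\lesssim\capa(E)^2$. By Ko{\l}odziej's theorem (\cite{K98}, see also \cite[The. 2.1]{EGZ}), such a bound implies that \eqref{MA} has a continuous solution, unique among bounded solutions up to a constant, whose oscillation is controlled by the constant in the bound. We normalize $\varphi$ so that $0\le\varphi\le M_0$ with $M_0\lesssim1$. Put
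$$m(\delta):=\sup_{\dist(x,y)\le\delta}|\varphi(x)-\varphi(y)|,\qquad s(\delta):=m(\delta)+\delta .$$

We use Demailly's regularization $\rho_\delta\varphi(x)$, the average of $\varphi\circ\exp_x$ against a smooth radial kernel supported in the ball of radius $\delta$ of $T_xX$. We need the following result of Demailly \cite{De}, in the form of \cite[Lem. 2.1]{DD}. There are constants $C_0,C_1\ge1$ such that, for small $\delta$, the function $t\mapsto\rho_t\varphi+C_0t^2$ is increasing on $(0,\delta]$, and for $c>0$ the Kiselman-Legendre transform
\begin{equation}\label{KL}
\varphi_{c,\delta}:=\inf_{0<t\le\delta}\Big(\rho_t\varphi+C_0t^2-c\log\frac t\delta\Big)\quad\text{satisfies}\quad\omega+dd^c\varphi_{c,\delta}\ge-C_1(c+\delta^2)\,\omega .
\end{equation}
Fix a small $\delta_0\le\min\{r_0,1/3,1/C_0\}$. For $\delta\le\delta_0$ we have $0\le\rho_\delta\varphi+C_0\delta^2-\varphi\le s(\delta)$.

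\begin{lemma}\label{kernel}
Let $\delta\le\delta_0$. If $\dist(x,y)\le\delta$, then
\begin{equation}\label{lip}
|\rho_\delta\varphi(x)-\rho_\delta\varphi(y)|\lesssim\delta^{-1}\dist(x,y)\,m(2\delta).
\end{equation}
If $\delta\le r\le r_0$, then
\begin{equation}\label{avg}
r^{-2n}\int_{B(x,r)}(\rho_\delta\varphi+C_0\delta^2-\varphi)\,\omega^n\lesssim\frac\delta r\,s(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Write $\rho_\delta\varphi(x)=\int k(x,y)\varphi(y)\,\omega^n(y)$. The kernel $k$ has integral $1$ in $y$ and vanishes for $\dist(x,y)\ge\delta$. It is the product of $\delta^{-2n}$, a fixed smooth function of $\dist(x,y)^2/\delta^2$, and a smooth Jacobian factor. Therefore
$$|k|\lesssim\delta^{-2n},\qquad|\nabla_xk|\lesssim\delta^{-2n-1},\qquad|k(x,y)-k(y,x)|\lesssim\delta^{1-2n}.$$
Applying the gradient bound to $\varphi-\varphi(x)$ gives \eqref{lip}.

Let $0\le\chi\le1$ be a $(1/r)$-Lipschitz function, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$. By symmetrization,
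$$\int\chi(\rho_\delta\varphi-\varphi)\,\omega^n=\frac12\iint\big[\chi(y)k(y,z)-\chi(z)k(z,y)\big]\big(\varphi(z)-\varphi(y)\big)\,\omega^n(y)\,\omega^n(z).$$
The bracket is $O(\delta^{1-2n}/r)$ and vanishes unless $y\in B(x,3r)$ and $\dist(y,z)\le\delta$. So the integral is $O(r^{2n-1}\delta\,m(\delta))$. Since the integrand in \eqref{avg} is nonnegative and $\delta^2\le\delta s(\delta)/r$, we obtain \eqref{avg}.
\end{proof}

Here is the main estimate.

\begin{proposition}\label{key}
For each $\theta\in(0,1)$ there is a constant $C_\theta$ such that, if $\delta\le\delta_0$ and $\psi$ is $\omega$-p.s.h. with $0\le\psi\le\rho_\delta\varphi+C_0\delta^2$, then
$$\sup_X(\psi-\varphi)\le\theta\,s(\delta)+C_\theta\,\vartheta(\delta).$$
\end{proposition}

\begin{proof}
Put $s:=s(\delta)$, $\lambda:=s/\delta^\alpha$, $E_t:=\{\psi-\varphi>t\}$ and $a(t):=\delta^{-\beta}\sigma(E_t)$. Note that $\psi\le M_0+1$ and $\psi-\varphi\le s$. Lemma \ref{comp} with $j=0$ gives
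\begin{equation}\label{capE}
l^n\capa(E_{t+l})\lesssim\mu(E_t)\lesssim\sigma(E_t)^{1/q}.
\end{equation}

\smallskip\noindent\emph{Step 1: an inequality between level sets.} We claim that for $t\ge0$, $0<l\le s$ and $\kappa'\in\{0,\kappa\}$,
\begin{equation}\label{level0}
\sigma(E_{t+3l})^{1-\kappa'}\lesssim(\delta s/l)^{\beta(1-\kappa')}\,l^{-n}\,\sigma(E_t)^{1/q}.
\end{equation}
Let $r:=C_2\delta s/l$, where $C_2\ge1$ is a large constant. If $r>r_0$, then $\delta s/l\gtrsim1$, and the claim follows from \eqref{capE} because $\sigma^{1-\kappa'}\lesssim\capa$ by Corollary \ref{cap}.

Suppose $r\le r_0$. Apply Lemma \ref{mean} to $u_1=\max\{\psi-t-l,\varphi\}$, $u_2=\varphi$ and $F=\{\psi-\varphi\ge t+l\}$. This set is closed because $\varphi$ is continuous. We have $w\le\rho_\delta\varphi+C_0\delta^2-\varphi$. By \eqref{avg}, if $C_2$ is large enough, \eqref{jensen} becomes $w\le l+CI_r$. On $E_{t+3l}$ we have $w>2l$, and so $I_r\gtrsim l$. Now \eqref{green} and Lemma \ref{comp} with $j=1$ give
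$$l\,\sigma(E_{t+3l})\lesssim r^{\beta(1-\kappa')}\sigma(E_{t+3l})^{\kappa'}\,l^{1-n}\mu(E_t).$$
This proves \eqref{level0}. Since $s^n=\lambda^n\delta^{\beta/q}$ and $l\le s$, it follows that
\begin{equation}\label{level}
a(t+3l)^{1-\kappa'}\lesssim\lambda^{-n}(s/l)^{n+\beta}\,a(t)^{1/q}.
\end{equation}

\smallskip\noindent\emph{Step 2: a first bound.} Let $N:=(n+\beta)p$ and $W:=\sup_{t>0}(t/s)^Na(t)$. This is finite, as $E_t$ is empty for $t\ge s$. Take $\kappa'=0$ and $l=t$ in \eqref{level}. Since $N-n-\beta=N/q$, we get
$$(t/s)^Na(4t)\lesssim\lambda^{-n}\big[(t/s)^Na(t)\big]^{1/q}\qquad(0<t\le s).$$
Thus $W\lesssim\lambda^{-n}W^{1/q}$, that is, $W\lesssim\lambda^{-np}$. From now on constants may depend on $\theta$. We have shown that
\begin{equation}\label{start}
a(\theta s/2)\lesssim\lambda^{-np}.
\end{equation}

\smallskip\noindent\emph{Step 3: the case $\kappa>1/p$.} We may assume $\lambda\ge1$. Put $t_j:=\theta s(1-2^{-j-1})$ and $a_j:=a(t_j)$ for $j\ge0$. By \eqref{level} with $\kappa'=\kappa$,
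$$a_{j+1}\le C\,D^j a_j^{\varsigma},\qquad D:=2^{(n+\beta)/(1-\kappa)},\quad\varsigma:=\frac1{q(1-\kappa)}>1 .$$
By induction, $a_j\le a_0D^{-j/(\varsigma-1)}$ as soon as $Ca_0^{\varsigma-1}\le D^{-1/(\varsigma-1)}$. By \eqref{start}, this condition holds when $\lambda$ exceeds a constant $\lambda_\theta$. In that case $\sigma(E_{\theta s})=0$, so $\mu(E_{\theta s})=0$, and Lemma \ref{comp} gives $\psi-\varphi\le\theta s$. If $\lambda\le\lambda_\theta$, then $\psi-\varphi\le s\le\lambda_\theta\delta^\alpha$.

\smallskip\noindent\emph{Step 4: the case $\kappa\le1/p$.} We may assume that $\delta$ is small and that $\lambda\ge|\log\delta|^{1/p}$, since otherwise $s\lesssim\vartheta(\delta)$. By \eqref{capE} and Corollary \ref{cap}, if $\sigma(E_t)\le\epsilon\le1/2$, then
$$\sigma(E_{t+l})\lesssim\exp(-c\,l\,\epsilon^{-1/(nq)}).$$
So $\sigma(E_{t+l})\le\epsilon^2$ for $l=C\epsilon^{1/(nq)}|\log\epsilon|$ with $C$ large. Repeat this with $\epsilon^2,\epsilon^4,\dots$ The sum of the increments is $O(\epsilon^{1/(nq)}|\log\epsilon|)$, and Lemma \ref{comp} gives
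$$\sup_X(\psi-\varphi)\le t+C'\epsilon^{1/(nq)}|\log\epsilon| .$$
By \eqref{start} we can take $t=\theta s/2$ and $\epsilon=C\lambda^{-np}\delta^\beta$. As $\lambda\lesssim\delta^{-\alpha}$, we have $|\log\epsilon|\lesssim|\log\delta|$. Hence
$$\epsilon^{1/(nq)}|\log\epsilon|\lesssim\lambda^{1-p}\delta^\alpha|\log\delta|\le\vartheta(\delta).\qedhere$$
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{crit}]
Fix $\epsilon\in(0,\delta_0)$. Let $\delta_*$ maximize $s(\delta)/\vartheta(\delta)$ on $[\epsilon,\delta_0]$, and put $s_*:=s(\delta_*)$. It suffices to prove $s_*\lesssim\vartheta(\delta_*)$ with a constant independent of $\epsilon$. We may therefore assume that $\delta_*$ is smaller than any fixed constant and that $m(\delta_*)\ge\delta_*$. By maximality,
\begin{equation}\label{doubling}
s(R\delta_*)\le R^\alpha s_*\qquad\text{for }1\le R\le\delta_0/\delta_* .
\end{equation}

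Choose $x,y$ with $\dist(x,y)\le\delta_*$ and $\varphi(y)-\varphi(x)=m(\delta_*)\ge s_*/2$. Let $\tau:=R\delta_*$. By \eqref{lip} and \eqref{doubling},
$$\rho_\tau\varphi(x)+C_0\tau^2\ge\rho_\tau\varphi(y)+C_0\tau^2-CR^{\alpha-1}s_*\ge\varphi(y)-CR^{\alpha-1}s_* .$$
Since $\alpha<1$, we can fix $R$ so that $\rho_\tau\varphi(x)+C_0\tau^2\ge\varphi(x)+s_*/4$.

Put $\eta:=[16C_1(M_0+1)]^{-1}$, $\Lambda:=e^{1/(4\eta)}$, $c:=\eta s_*$ and $\delta:=\Lambda\tau$. Consider the infimum \eqref{KL} at $x$. For $t\ge\tau$, the expression is at least $\varphi(x)+s_*/4$ by monotonicity. For $t\le\tau$, it is at least $\varphi(x)+c\log\Lambda=\varphi(x)+s_*/4$. The function
$$\psi:=\frac{\varphi_{c,\delta}}{1+C_1(c+\delta^2)}$$
is $\omega$-p.s.h. and satisfies $0\le\psi\le\rho_\delta\varphi+C_0\delta^2$. Because $\delta_*\le s_*$ and $\delta_*$ is small,
$$\psi(x)-\varphi(x)\ge s_*/4-(M_0+1)C_1(c+\delta^2)\ge s_*/8 .$$
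Apply Proposition \ref{key} with $\theta=(\Lambda R)^{-\alpha}/16$. By \eqref{doubling}, we get $s_*/8\le s_*/16+C\vartheta(\delta_*)$, as required.
\end{proof}

\section{Construction of barriers}\label{sec4}

We use the regularized maximum with parameter $\epsilon$ of finitely many smooth functions \cite[Ch. I, Lem. 5.18]{DeBook}. It is smooth and differs from the maximum by at most $\epsilon$. At each point, its $dd^c$ dominates a convex combination of the $dd^c$ of those functions which are within $2\epsilon$ of the maximum there.

\begin{lemma}\label{glob}
Consider a chart of $X$ containing $\overline\B_2$, and a smooth p.s.h. function $v$ on $\B_2$ with $|v|\le M$. There is $\tilde v\in\Vc$ with $\omega_{\tilde v}\ge c\,dd^cv$ on $\B_1$, where $c>0$ depends only on $M$ and the chart.
\end{lemma}

\begin{proof}
Fix a smooth function $W$ on $X$ equal to $-M-3$ on $\B_1$ and to $M+3$ outside $\B_{3/2}$. Let $V$ be the regularized maximum of $v$ and $W$ with parameter $1$, extended by $W$ outside $\B_2$. Then $V$ is bounded and $dd^cV\ge-C\omega$, uniformly in $v$, and $dd^cV=dd^cv$ on $\B_1$. Take $\tilde v=c(V-\max V)$ with $c$ small.
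\end{proof}

Let $\omega_0$ be the Euclidean K\"ahler form of $\C^n$, where $n\ge2$. For a $(1,1)$-form $H\ge0$, let $D(H)$ be the product of its $n-1$ smallest eigenvalues. This is the largest number such that $H^{n-1}\ge D(H)\,\omega_0^{n-1}$. It is also the minimum of the determinants of the restrictions of $H$ to complex hyperplanes. Hence $D^{1/(n-1)}$ is increasing and concave.

Let $\pi_j:\C^n\to\C^{n-1}$ be the projection forgetting $z_j$. If $v_1,\dots,v_n$ are smooth p.s.h. functions on $\C^{n-1}$ and $V=\sum_jv_j\circ\pi_j$, then $(dd^cV)^{n-1}\ge\sum_j\pi_j^*(dd^cv_j)^{n-1}$. Consequently
\begin{equation}\label{proj}
D(dd^cV)\gtrsim\min_j\ (\det\partial\bar\partial v_j)\circ\pi_j .
\end{equation}
The functions $v_j$ will come from the next lemma.

\begin{lemma}\label{aux}
Let $N\ge1$, $0<\kappa<1$, $0<\theta<(1-\kappa)/N$ and $0<\delta\le1$. Let $(S,e)$ be either $(\C^N,0)$ or $(\R^N,N)$, and put $S_\delta:=\{\zeta\in\overline\B_5:\dist(\zeta,S)\le\delta\}$. Let $G\ge0$ be a bounded upper semicontinuous function on $\C^N$, vanishing outside $S_\delta$, with $\delta^{-e}\int G^{1/\kappa}\lesssim1$. Then there is a smooth p.s.h. function $v$ on $\C^N$ such that
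$$\det\partial\bar\partial v\ge\delta^{-e}G,\qquad\|v\|_{\Cc^\theta(\B_5)}\lesssim1,$$
with a constant independent of $\delta$ and $G$.
\end{lemma}

\begin{proof}
Let $\omega'$ be the Fubini-Study form of volume $1$ on $\mathbb P^N$, and put $\sigma':=\delta^{-e}\one_{S_\delta}\mathrm{Leb}+\omega'^N$. We check that $\sigma'$ has property $\Bc(1,0)$ on $\mathbb P^N$, uniformly in $\delta$. For $\omega'^N$, and when $e=0$, we can take $\Theta=\omega'^{N-1}$.

For the remaining term, let $\tau$ be a small radius and $\tau':=\max\{\tau,\delta\}$. A ball of radius $\tau$ has mass $\lesssim\tau^{2N}\tau'^{-N}\le\tau^{2N-1}\tau'^{1-N}$, and this mass is zero unless the center satisfies $|\Im\zeta|\lesssim\tau'$ and lies in $\B_6$. At such points, the p.s.h. function $\sum_j((\Im\zeta_j)^2+\tau'^2)^{1/2}$ has complex Hessian $\gtrsim1/\tau'$. Lemma \ref{glob}, in dilated coordinates, provides $\Theta$.

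The measure $\delta^{-e}G\,\mathrm{Leb}+\omega'^N$ has a density with respect to $\sigma'$ whose norm in $L^{1/\kappa}(\sigma')$ is $\lesssim1$. Its density with respect to $\omega'^N$ is upper semicontinuous, so it is a decreasing limit of smooth positive functions. The measure is therefore dominated by a smooth volume form $\Omega$ satisfying the same norm bound. The mass $\|\Omega\|$ is at least $1$ and is $\lesssim1$.

By Yau's theorem there is a smooth $\omega'$-p.s.h. function $u$ with $(\omega'+dd^cu)^N=\Omega/\|\Omega\|$ and $\min u=0$. Theorem \ref{crit}, applied on $\mathbb P^N$ with $\Bc(1,0)$ and the exponent $1/\kappa$ in place of $p$, bounds $u$ in $\Cc^\theta$. Take for $v$ a large fixed multiple of the sum of $u$ and a potential of $\omega'$ on $\C^N$.
\end{proof}

In verifying \eqref{B}, we may split $\sigma$ into finitely many pieces, each carried by the ball $\B_{1/2}$ of a chart. We may also use Euclidean balls, at the cost of multiplying $\delta$ by a constant.

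\begin{proposition}\label{Bfrost}
If $\sigma(B(x,r))\lesssim r^{2n-2+\beta}$ for all $x$ and $r$, then $\sigma$ has property $\Bc(\beta,\kappa)$ for every $\kappa<1$.
\end{proposition}

\begin{proof}
For $n=1$, \eqref{B} follows from $\sigma(E\cap B(x,\delta))\lesssim\min\{\delta^\beta,\sigma(E)\}$. Let $n\ge2$ and $\kappa>0$. Put $\nu:=\one_E\sigma$, which we may assume nonzero, and $a:=\min\{1,\delta^{-\beta}\|\nu\|\}$. On $\C^{n-1}$ define
$$g_j(\zeta):=\min\big\{1,\ \delta^{-(2n-2+\beta)}\,(\pi_j)_*\nu\big(\overline\B(\zeta,\delta)\big)\big\}.$$
By Fubini's theorem, $\int g_j^{1/\kappa}\le\int g_j\lesssim a$. Apply Lemma \ref{aux} with $S=\C^{n-1}$ and $G=a^{-\kappa}g_j$ to get $v_j$, and put $V:=\sum v_j\circ\pi_j$. By the hypothesis and \eqref{proj},
$$\nu(\B(z,\delta))\lesssim\delta^{2n-2+\beta}\min_jg_j(\pi_jz)\lesssim\delta^{2n-2+\beta}a^\kappa D(dd^cV)(z).$$
Lemma \ref{glob} now gives \eqref{B}.
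\end{proof}

We turn to submanifolds.

\begin{proposition}\label{BK}
Let $K$ be a generic immersed submanifold of codimension $d\ge1$, let $\tilde K\subset K$ be compact, and put $\sigma:=\one_{\tilde K}vol_K$.

$(i)$ If $K$ is $\Cc^1$, then $\sigma$ has property $\Bc(\beta,0)$ for every $\beta\in(0,1)$.

$(ii)$ If $K$ is $\Cc^{1,\gamma}$ with $0<\gamma<1$, then $\sigma$ has property $\Bc(1,0)$.

$(iii)$ If $K$ is $\Cc^k$, $k\ge1$, and $\kappa\in(0,1)$ satisfies $k(1-\kappa)>2(n-1)$, then $\sigma$ has property $\Bc(1,\kappa)$.
\end{proposition}

The case $n=1$ is contained in Proposition \ref{Bfrost}, so let $n\ge2$. We put $\kappa=0$ in cases $(i)$ and $(ii)$, and $\beta=1$ in cases $(ii)$ and $(iii)$. In case $(i)$ we put $\gamma:=(1-\beta)/(n-1)$.

As in \cite{Vu}, we slice $K$ into totally real submanifolds. Near any of its points, $K$ is a graph $\{y'=h(x,y'')\}$ with $h(0)=0$ and $Dh(0)=0$, in holomorphic coordinates $z=x+iy=(z',z'')\in\C^d\times\C^{n-d}$. Dilate the coordinates and multiply $h$ by a cut-off function. We can then assume that $h$ is defined everywhere, and that its norm in $\Cc^1$, $\Cc^{1,\gamma}$ or $\Cc^k$ respectively is at most a prescribed small number $\eta$. It is enough to treat a piece of $\sigma$ carried by the part of this graph lying in $\B_{1/2}$. For $b\in\R^{n-d}$ with $|b|\le1$, define $h_b:\R^n\to\R^n$ by $h_b(x):=(h(x,b),b)$.

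\begin{lemma}\label{model}
Let $\delta$ be small. Let $\nu\ne0$ be a measure carried by $\B_{1/2}\cap\{|y-h_b(x)|\lesssim\delta\}$ such that $\nu(\B(z,\delta))\lesssim\delta^n$ for all $z$. Put $a:=\min\{1,\|\nu\|/\delta\}$. Then there is a smooth p.s.h. function $v$ on $\B_2$ with $|v|\lesssim1$ and
$$\nu(\B(z,\delta))\lesssim\delta^{2n-2+\beta}a^\kappa D(dd^cv)(z)\qquad(z\in\B_2).$$
\end{lemma}

\begin{proof}[Proof in cases $(i)$ and $(ii)$]
We straighten the graph by the change of variables of Dahlberg, Kenig and Stein, see \cite{Da}. Related p.s.h. functions for $\Cc^1$ totally real manifolds go back to \cite{HW}.

Put $e:=0$ in case $(i)$ and $e:=\gamma$ in case $(ii)$. Let $H(x,t)$ be the convolution of $h_b$ with a smooth even kernel at scale $t>0$. The standard estimates for mollifiers give
$$|H-h_b|\le C\eta t,\quad|DH|\le C\eta,\quad|\partial_tH|\le C\eta t^e,\quad|D^2H|\le C\eta t^{e-1},$$
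where derivatives are taken in $(x,t)$ and $C$ is independent of $\eta$. For $\xi\in\R^n$ put $r=r(\xi):=(|\xi|^2+\delta^2)^{1/2}$. The map
$$(x,\xi)\mapsto(x,y)=\big(x,\ \xi+H(x,r(\xi))\big)$$
has differential within $C\eta$ of the identity, and its second derivatives are bounded by $C\eta r^{e-1}$. So it is a smooth diffeomorphism of $\R^{2n}$. The function $\xi=\xi(x,y)$ defined by its inverse satisfies
$$|D\xi-Dy|\le C\eta,\qquad|D^2\xi|\le C\eta r^{e-1},\qquad r\le C\big(|y-h_b(x)|+\delta\big).$$

Let $F(\xi):=r^{1+\gamma}$ in case $(i)$ and $F(\xi):=r^{1+\gamma}+r$ in case $(ii)$. Put $v:=F(\xi(x,y))$. On $\B_2$ we have $r\le C$, so $|DF|\le Cr^{\gamma-e}$. Moreover $D^2F\ge\Lambda\,\mathrm{Id}$, where $\Lambda:=\gamma r^{\gamma-1}$ in case $(i)$ and $\Lambda:=\gamma r^{\gamma-1}+\delta^2r^{-3}$ in case $(ii)$.

For a real unit vector $w$ we have $|Dy(w)|^2+|Dy(Jw)|^2=1$. Hence, if $\eta$ is small in terms of $n$ and $\gamma$,
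$$D^2v(w,w)+D^2v(Jw,Jw)\ge\Lambda/2-C\eta r^{\gamma-1}\ge\Lambda/4 .$$
Thus $v$ is p.s.h. on $\B_2$. Where $\nu(\B(z,\delta))>0$ we have $\delta\le r\lesssim\delta$. There $D(dd^cv)\gtrsim\delta^{(\gamma-1)(n-1)}$ in case $(i)$ and $D(dd^cv)\gtrsim\delta^{1-n}$ in case $(ii)$. In both cases, $\delta^{2n-2+\beta}D(dd^cv)\gtrsim\delta^n$.
\end{proof}

\begin{proof}[Proof in case $(iii)$]
We construct a barrier for $\R^n$ and move it to the graph, by a gluing in the spirit of Richberg. Put $\Gamma(x):=x+ih_b(x)$. For $\xi\in\delta\Z^n$ with $|\xi|\le1$, let $\Gamma_\xi$ be the Taylor polynomial of degree $k-1$ of $\Gamma$ at $\xi$, viewed as a holomorphic map of $\C^n$. For $\eta$ small, $\Gamma_\xi$ is $\Cc^1$-close on $\B_5$ to a translation of length at most $1$. So it has a holomorphic inverse $P_\xi:\B_2\to\B_5$ whose differential is within $1/2$ of the identity.

Call $z$ \emph{relevant} if $\nu(\B(z,\delta))>0$. For such a point, choose a lattice point $\xi_0$ with
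$$|\xi_0-\Re z|\le C_1\delta,\qquad|z-\Gamma(\xi_0)|\le C_1\delta .$$
By Taylor's formula, the derivatives of order $j$ of $\Gamma_\xi-\Gamma_{\xi_0}$ at $\xi_0$ are $O(|\xi-\xi_0|^{k-j})$. Since $|P_{\xi_0}(z)-\xi_0|\lesssim\delta$, evaluating $\Gamma_\xi-\Gamma_{\xi_0}$ at $P_{\xi_0}(z)$ gives
\begin{equation}\label{whitney}
|P_\xi(z)-P_{\xi_0}(z)|\lesssim(\delta+|\xi-\xi_0|)^k .
\end{equation}
Also, $P_\xi(\Gamma(\xi))=\xi$. So there is a constant $C_2$ such that
\begin{equation}\label{near}
|\xi-\xi_0|\le4(C_1+1)\delta\quad\Longrightarrow\quad|P_\xi(z)-\Re z|\le C_2\delta .
\end{equation}

Let $\nu_j$ be the image of $\nu$ in $\R^{n-1}$ under $z\mapsto\pi_j(\Re z)$, and put
$$g_j(x'):=\min\big\{1,\ \delta^{-n}\nu_j\big(\overline\B(x',(C_2+1)\delta)\big)\big\}.$$
Then $\int_{\R^{n-1}}g_j\lesssim a$. Apply Lemma \ref{aux} with $S=\R^{n-1}$, with $C_2\delta$ in place of $\delta$, and with
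$$\theta:=\frac2k<\frac{1-\kappa}{n-1},\qquad G(\zeta):=a^{-\kappa}g_j(\Re\zeta)\,\one_{\{|\Im\zeta|\le C_2\delta\}} .$$
We get functions $v_j$. The sum $V:=\sum v_j\circ\pi_j$ is uniformly bounded in $\Cc^{2/k}(\B_5)$. By \eqref{proj}, for relevant $z$,
\begin{equation}\label{flat}
D(dd^cV)(\zeta)\gtrsim a^{-\kappa}\delta^{1-2n}\,\nu(\B(z,\delta))\qquad\text{whenever }|\zeta-\Re z|\le C_2\delta .
\end{equation}

For a constant $L$ to be chosen, define on $\B_2$
$$u_\xi(z):=V(P_\xi(z))+L\big(|z|^2-|z-\Gamma(\xi)|^2\big).$$
The last term is affine, so the $u_\xi$ are smooth, p.s.h. and uniformly bounded. Let $v$ be their regularized maximum with parameter $\delta^2$.

Suppose that $z$ is relevant and $t:=|\xi-\xi_0|>4(C_1+1)\delta$. By \eqref{whitney} and the H\"older bound on $V$,
$$u_\xi(z)-u_{\xi_0}(z)\le C_3t^2-L(t-C_1\delta)^2+LC_1^2\delta^2\le(C_3-L/2)\,t^2 .$$
With $L:=2C_3+2$, this is less than $-2\delta^2$. Hence $dd^cv(z)$ dominates a convex combination of forms $P_\xi^*(dd^cV)(z)$ with $\xi$ as in \eqref{near}. The conclusion follows from \eqref{flat}, the bound on the differential of $P_\xi$, and the concavity of $D^{1/(n-1)}$.
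\end{proof}

\begin{proof}[Proof of Proposition \ref{BK}]
Split $\one_E\sigma$ into $O(\delta^{d-n})$ measures $\delta^{n-d}\nu_b$, with $b\in\delta\Z^{n-d}$, according to the cube of side $\delta$ containing $y''$. Since $\sigma(\B(z,\delta))\lesssim\delta^{2n-d}$, each nonzero $\nu_b$ satisfies the hypotheses of Lemma \ref{model}. Put $a_b:=\min\{1,\|\nu_b\|/\delta\}$. Lemmas \ref{model} and \ref{glob} give $\tilde v_b\in\Vc$ with
$$\sigma(E\cap\B(z,\delta))\,\omega^{n-1}\lesssim\delta^{2n-2+\beta}\sum_b\delta^{n-d}a_b^\kappa\,\omega_{\tilde v_b}^{n-1}.$$
By H\"older's inequality, $\sum_b\delta^{n-d}a_b^\kappa\lesssim\min\{1,\sigma(E)/\delta\}^\kappa$. As $\beta=1$ whenever $\kappa>0$, this is \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{frost}, and of the estimates in Theorem \ref{super}]
Theorem \ref{frost} follows from Theorem \ref{crit} and Proposition \ref{Bfrost} with $\kappa>1/p$. With $\beta=1$, it contains the case $d=1$ of Theorem \ref{main}.

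For the rest of Theorem \ref{main}, combine Theorem \ref{crit} with Proposition \ref{BK}, taking for $\tilde K$ the support of $f$. For $(i)$, let $\beta\to1$. For $(ii)$, use $\Bc(1,0)$. For $(iii)$, the inequality $k>2(n-1)q$ allows us to choose $\kappa>1/p$ with $k(1-\kappa)>2(n-1)$.

The estimates in Theorem \ref{super} follow from Proposition \ref{BK} and Proposition \ref{trace} with $e=d$.
\end{proof}

\section{Optimality of the exponents}\label{sec5}

\begin{proof}[End of the proof of Theorem \ref{super}]
Choose a coordinate ball $\B_2$ in which a piece of $K$ has $\Cc^2$ defining functions $h_1,\dots,h_d$ with independent differentials. We can arrange that the part of $\tilde K\cap\B_1$ in this piece has positive volume. The function $v:=\sum|h_j|$ is quasi-p.s.h. Glue it as in Lemma \ref{glob}, with an ordinary maximum. This gives a quasi-p.s.h. function $V$ on $X$ with $V=v$ on $\B_1$, $V\ge v$ on $\B_2$ and $V\ge1$ elsewhere.

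For a small fixed $c$, the functions $cV$ and $c\max\{V,\epsilon\}$ are $\omega$-p.s.h. The integral of their difference is $\gtrsim\epsilon$ on $\tilde K$ and $O(\epsilon^{d+1})$ on $X$. Normalizing their means changes the difference by $O(\epsilon^{d+1})$. Letting $\epsilon\to0$ excludes all exponents above $1/(d+1)$.
\end{proof}

The rest of this section proves Theorem \ref{sharp}. We prescribe the values of the solution along a circle. We also arrange that it is almost flat in the other directions wherever these values are irregular, which keeps the density small. This is the mechanism of the Pogorelov type examples in \cite{Plis,GKZ}.

\begin{lemma}\label{circle}
Let $0<c\le1$. There are a point $a_\infty\in\partial\D$ and a continuous function $G:\C\to[0,c]$, harmonic off $\partial\D$ and invariant under $z\mapsto1/\bar z$, with the following properties, where $g:=G|_{\partial\D}$.

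$(i)$ $G$ is $\Cc^1$ on $\overline\D\setminus\{a_\infty\}$, and $g^{n-1}|\nabla G|\in L^p(\partial\D)$.

$(ii)$ The function $u_0:=c\log^+|z|-G$ is subharmonic on $\C$.

$(iii)$ There are $a_k,a_k'\in\partial\D$ with $r_k:=|a_k-a_k'|\to0$ and $g(a_k)-g(a_k')\gtrsim r_k^{1/(nq)}/|\log r_k|$.
\end{lemma}

\begin{proof}
Take disjoint closed arcs $I_k$, $k\ge1$, with midpoints $a_k$, converging to a point $a_\infty$ outside all of them. Let $0\le\chi_k\le1$ be smooth, supported in $I_k$ and equal to $1$ near $a_k$. For small $r_k>0$, put
$$b_k:=(1+r_k)a_k,\qquad s_k:=\frac{r_k^{1/(nq)}}{\log(4/r_k)},\qquad g_k:=s_k\chi_k\log\frac4{|z-b_k|}\quad\text{on }\partial\D .$$
Then $0\le g_k\le r_k^{1/(nq)}$. Let $G_k$ be the harmonic extension of $g_k$ to $\D$, reflected across $\partial\D$.

On $\overline\D$, the function $s_k^{-1}G_k-\log(4/|z-b_k|)$ is harmonic with boundary values bounded in $\Cc^2$ independently of $r_k$. So it is bounded in $\Cc^1$ independently of $r_k$. On $\partial\D$, the radial derivative of $\log|z-b_k|$ is $\Re\frac z{z-b_k}\le\frac12$. We can thus choose $r_k$ so small that $\log(4/r_k)\ge2^k$, that $\chi_k=1$ within distance $r_k$ of $a_k$, and that
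\begin{gather*}
G_k\le c2^{-k},\qquad|\nabla G_k|\le s_k|z-b_k|^{-1}+2^{-k}\quad\text{on }\overline\D,\\
\partial_rG_k\ge-c2^{-k-1}\quad\text{on }\partial\D,\qquad|\nabla G_k|\le2^{-k}\quad\text{on }\partial\D\setminus I_k .
\end{gather*}
Here derivatives are taken from inside the disc. Put $G:=\sum G_k$.

The gradients are locally uniformly summable on $\overline\D\setminus\{a_\infty\}$. Since $\||z-b_k|^{-1}\|_{L^p(\partial\D)}\lesssim r_k^{-1/q}$,
$$\big\|g^{n-1}|\nabla G|\big\|_{L^p}\lesssim1+\sum_kr_k^{\frac{n-1}{nq}}s_kr_k^{-\frac1q}=1+\sum_k\frac1{\log(4/r_k)}<\infty .$$
This gives $(i)$. The radial derivative of $c2^{-k}\log^+|z|-G_k$ jumps across $\partial\D$ by $c2^{-k}+2\partial_rG_k\ge0$, which gives $(ii)$. Finally, if $a_k'\in\partial\D$ and $|a_k'-a_k|=r_k$, then $|a_k'-b_k|^2\ge2r_k^2$. So $g(a_k)-g(a_k')\ge\frac12s_k\log2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
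We use coordinates $(z,\zeta,w)\in\C\times\C^{d-1}\times\C^{n-d}$ and put $\|\zeta\|:=\max|\zeta_j|$. If $d=1$ or $d=n$, the missing variable is set equal to $0$ in the formulas, and the arguments involving it are omitted.

Write $\omega=dd^c\varrho$ near the origin, with $\varrho$ comparable to the square of the distance to $0$. Choose $t_0>0$ such that $\Omega:=\{\varrho<2t_0\}$ is relatively compact in the chart. Dilate the coordinates so that
$$\Delta:=\{|z|\le4,\ \|\zeta\|\le4,\ |w|\le4\}\subset\{\varrho<t_0/2\}.$$
Apply Lemma \ref{circle} with $c$ so small that $|u_0|<t_0/2$ on $\Omega$. Let $T_r$ be the torus $\{|\zeta_1|=\dots=|\zeta_{d-1}|=r\}$, and put
$$K:=\partial\D\times(T_1\cup T_2)\times\{|w|<3\}.$$
This is a real analytic generic submanifold of codimension $d$.

\smallskip\noindent\emph{Step 1: an envelope.} The set $\partial\D\times T_1\times\{|w|\le1\}$ is not pluripolar. So there is $M\ge1$ such that every $\omega$-p.s.h. function $\psi$ with $\varrho+\psi\le0$ on this set satisfies $\varrho+\psi\le M$ on $\Delta$.

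Let $\chi(w)$ and $\tilde\chi(w)$ be smooth functions with values in $[0,1]$. We require $\chi(0)=1$ and $\chi=0$ for $|w|\ge1/2$, while $\tilde\chi=0$ for $|w|\le1$ and $\tilde\chi=1$ for $|w|\ge2$. With $L:=(M+1)/\log(3/2)$, put
$$U:=2M\tilde\chi(w)-\chi(w)G(z)\Big(1-\frac{\log^+\|\zeta\|}{\log2}\Big)^++L\log^+|z|+L\log^+\frac{\|\zeta\|}2\cdot$$
Let $\varphi$ be the upper semicontinuous regularization of the supremum of all $\omega$-p.s.h. functions $\psi$ with $\varrho+\psi\le U$ on $\overline K$. Put $u:=\varrho+\varphi$. We claim that
\begin{equation}\label{sandwich}
u_0\le u\le\min\{U,M\}\qquad\text{on }\{|z|<3,\ \|\zeta\|<3,\ |w|<3\}.
\end{equation}

The function $\max\{u_0-\varrho,-t_0\}$ on $\Omega$, extended by $-t_0$, is $\omega$-p.s.h. on $X$ and equals $u_0-\varrho$ on $\Delta$. Since $u_0=-g\le U$ on $\overline K$, it is a competitor. This gives the lower bound and shows that $\varphi$ is bounded.

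Now let $\psi$ be any competitor and $u':=\varrho+\psi$. Then $u'\le M$ on $\Delta$. For $\zeta\in T_1\cup T_2$ and $|w|\le3$, the maximum principle in $\{|z|<1\}$ and in $\{1<|z|<3\}$ gives $u'\le U$ for $|z|\le3$. For fixed $(z,w)$, the maximum of $u'$ over $\|\zeta\|\le r$ is attained on $T_r$, and it is increasing and convex in $\log r$. Interpolating between $r=1,2,3$ gives $u'\le U$ for $\|\zeta\|\le3$. As $U$ is continuous, \eqref{sandwich} follows.

In particular $u(z,1,\dots,1,0)=-g(z)$ for $|z|=1$. By Lemma \ref{circle}$(iii)$ and the smoothness of $\varrho$, the function $\varphi$ is not H\"older continuous with any exponent above $1/(nq)$.

By the balayage argument of Bedford and Taylor \cite{BT}, the probability measure $\mu:=\omega_\varphi^n$ is carried by the compact set $Z:=\overline K\cap\{u\ge U\}$. At points of $\overline K$ with $|w|\ge2$ we have $U=2M>u$. So $Z$ is a compact subset of $K$, and $u=U$ on $Z$. It remains to show that $\mu$ has $L^p$ density on $K$.

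\smallskip\noindent\emph{Step 2: the density.} Fix $Q_0=(z_0,\zeta_0,w_0)\in K$ with $z_0\ne a_\infty$. If $\zeta_0\in T_1$ and $|w_0|<1$, put $\Lambda:=1+|\nabla G(z_0)|$ and take $\epsilon$ slightly larger than $g(z_0)$. Otherwise put $\Lambda=\epsilon=1$. In both cases we can arrange that
\begin{equation}\label{Leps}
\Lambda\epsilon^{n-1}\lesssim1+g(z_0)^{n-1}|\nabla G(z_0)| .
\end{equation}
For $Q=(z',\zeta',w')\in K$ near $Q_0$ and small $\tau>0$, let $\Pi$ be the polydisc centered at $Q$ with radius $\tau/\Lambda$ in $z$, $\tau/\epsilon$ in each $\zeta_j$, and $(\tau/\epsilon)^{1/2}$ in each $w_j$. The affine function $\ell:=U(Q)+D_wU(Q)(w-w')$ satisfies
\begin{equation}\label{taylor}
|U-\ell|\le C\tau\quad\text{on the doubled polydisc }2\Pi,
\end{equation}
with $C$ independent of $Q_0,Q,\tau$. Indeed, in the first case, near $Q_0$ the function $U$ has Lipschitz constant $O(\Lambda)$ in $z$ and $O(\epsilon)$ in $\zeta$, and its second derivatives in $w$ are $O(\epsilon)$. In the second case, the term containing $G$ either vanishes near $Q_0$ or is $O(\|\zeta-\zeta'\|)$. The other terms of $U$ are Lipschitz in $(z,\zeta)$ and smooth in $w$.

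By \eqref{sandwich} and \eqref{taylor}, the p.s.h. function $\max\{u-\ell,-2C\tau\}$ is bounded in absolute value by $2C\tau$ on $2\Pi$. Its Monge-Amp\`ere measure coincides with $\mu$ on the set $\{u-\ell>-2C\tau\}$, which contains $Z\cap\Pi$. The Chern-Levine-Nirenberg inequality, after rescaling $\Pi$ to the unit polydisc, gives $\mu(\Pi)\lesssim\tau^n$.

Near $Q_0$, the manifold $K$ is a product of $d$ arcs and an open subset of $\C^{n-d}$. Any small box $R$ in this product is covered, as $\tau\to0$, by $O(\Lambda\epsilon^{n-1}\tau^{-n}vol_K(R))$ such polydiscs. Therefore $\mu\lesssim\Lambda\epsilon^{n-1}vol_K$ near $Q_0$. Since $\varphi$ is bounded, $\mu$ does not charge $\{z=a_\infty\}$. By \eqref{Leps} and the continuity of $g^{n-1}|\nabla G|$ away from $a_\infty$, we conclude that $\mu=f\,vol_K$ with
$$f\lesssim1+g^{n-1}|\nabla G| .$$
Lemma \ref{circle}$(i)$ shows that $f\in L^p(K)$.
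\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem{Da} B. E. J. Dahlberg, \emph{Poisson semigroups and singular integrals}, Proc. Amer. Math. Soc. 97 (1986), 41--48.

\bibitem{De} J.-P. Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, in Contributions to Complex Analysis and Analytic Geometry, Vieweg, 1994, 105--126.

\bibitem{DeBook} J.-P. Demailly, \emph{Complex Analytic and Differential Geometry}, online book.

\bibitem{DD} J.-P. Demailly, S. Dinew, V. Guedj, P. H. Hiep, S. Ko{\l}odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, J. Eur. Math. Soc. 16 (2014), 619--647.

\bibitem{DKN} T.-C. Dinh, S. Ko{\l}odziej and N. C. Nguyen, \emph{The complex Sobolev space and H\"older continuous solutions to Monge-Amp\`ere equations}, arXiv:2008.00260.

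\bibitem{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Characterization of Monge-Amp\`ere measures with H\"older continuous potentials}, J. Funct. Anal. 266 (2014), 67--84.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009), 607--639.

\bibitem{GKZ} V. Guedj, S. Ko{\l}odziej and A. Zeriahi, \emph{H\"older continuous solutions to Monge-Amp\`ere equations}, Bull. Lond. Math. Soc. 40 (2008), 1070--1080.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005), 607--639.

\bibitem{GPT} B. Guo, D. H. Phong and F. Tong, \emph{On $L^\infty$ estimates for complex Monge-Amp\`ere equations}, Ann. of Math. 198 (2023), 393--418.

\bibitem{HW} F. R. Harvey and R. O. Wells, \emph{Zero sets of non-negative strictly plurisubharmonic functions}, Math. Ann. 201 (1973), 165--170.

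\bibitem{Hiep} P. H. Hiep, \emph{H\"older continuity of solutions to the Monge-Amp\`ere equations on compact K\"ahler manifolds}, Ann. Inst. Fourier 60 (2010), 1857--1869.

\bibitem{HZ} Y. Hu and B. Zhou, \emph{H\"older estimates for complex Monge-Amp\`ere equations with $L^p$ densities on K\"ahler manifolds}, arXiv:2612.17031.

\bibitem{K98} S. Ko{\l}odziej, \emph{The complex Monge-Amp\`ere equation}, Acta Math. 180 (1998), 69--117.

\bibitem{K08} S. Ko{\l}odziej, \emph{H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008), 379--386.

\bibitem{KN} S. Ko{\l}odziej and N. C. Nguyen, \emph{Continuous solutions to Monge-Amp\`ere equations on Hermitian manifolds for measures dominated by capacity}, arXiv:2003.05061.

\bibitem{Plis} S. Pli\'s, \emph{A counterexample to the regularity of the degenerate complex Monge-Amp\`ere equation}, Ann. Polon. Math. 86 (2005), 171--175.

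\bibitem{Vu} D.-V. Vu, \emph{Complex Monge-Amp\`ere equation for measures supported on real submanifolds}, Math. Ann. 372 (2018), 321--367. Numbering as in arXiv:1608.02794.

\bibitem{Vu2} D.-V. Vu, \emph{Families of Monge-Amp\`ere measures with H\"older continuous potentials}, arXiv:1708.09595.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation. I}, Comm. Pure Appl. Math. 31 (1978), 339--411.

\bibitem{Ze} A. Zeriahi, \emph{Volume and capacity of sublevel sets of a Lelong class of plurisubharmonic functions}, Indiana Univ. Math. J. 50 (2001), 671--703.

\end{thebibliography}

\end{document}
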